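\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}

\title{Universality of the Miura-ori: Flexible $m\times n$ Nets of Prescribed Shape without Self-Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A grid of rigid planar quadrilaterals that moves with one degree of freedom is a basic model of a deployable surface. The shapes that such a mechanism can take without passing through itself have been known only for special families. We prove that it can approximate every height field and, more generally, every smooth disc that parallel planes cut into arcs. The approximation is uniform, the mesh is folded from one flat sheet, its flexion is given in closed form, and no position of the flexion has self-intersections. For a height field, the crease pattern is a perturbed Miura-ori and every position is a graph. For any two height fields, we also construct a mesh with one degree of freedom that passes from the first to the second without self-intersections. The proofs rest on pleats that shift the creases crossing them by linearly independent amounts. The meshes obtained are very large, and we give no bound on their size.
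\end{abstract}

\section{Introduction and prior work}
\label{sec:intro}

Rigid planar quadrilaterals, hinged in the pattern of a square grid, almost never move. The exceptional meshes that do move usually have a single degree of freedom, so that one actuator drives the whole surface. This explains their use in deployable architecture~\cite{Tachi2010,Jiang} and in rigid origami~\cite{Tachi2009,Dieleman}. Their study began with Sauer and Graf~\cite{SauerGraf} and Kokotsakis~\cite{Kokotsakis}. Izmestiev~\cite{Izmestiev} classified the flexible $3\times3$ nets, and the passage from these to larger nets is treated in~\cite{SBH,INSS}.

For design, the main question is which shapes these mechanisms can take. He and Guest~\cite{HeGuest} ask for a flat sheet that folds rigidly, with one degree of freedom, into a position arbitrarily close to a given surface. Constructions are known for generalized cylinders~\cite{Dudte}, for surfaces of revolution~\cite{Song}, and for certain surfaces swept by affine images of one curve~\cite{HeGuest}. For two more recent families of meshes, the limit surfaces are conjectured to be ruled~\cite{HHO}. The Origamizer~\cite{DemaineTachi} produces arbitrary polyhedral surfaces, but its patterns are neither quadrilateral grids nor mechanisms with one degree of freedom.

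General targets have been approached by optimization~\cite{Dang,Jiang} and by continuum approximation~\cite{Sardas}. These methods do not show that the error can be made arbitrarily small. Counting parameters even suggests the opposite: a rigidly and flat-foldable $m\times n$ pattern is determined by $O(m+n)$ numbers~\cite{Feng}, whereas a surface is a function of two variables.

Our starting point is the work of Nurmatov, Rist, Klein, and Michels~\cite{NRKM}. They assemble exactly flexible $m\times n$ nets of equimodular elliptic type, make them follow planar silhouettes approximately, and test them numerically for self-intersections. In~\cite[Section~7]{NRKM}, they propose three further goals: to approximate whole three-dimensional shapes, to exclude self-intersections exactly, and to pass from one prescribed shape to another.

This paper carries out these three tasks with a different class of nets. First, every smooth disc that parallel planes cut into arcs is approximated uniformly by an exactly flexible net with one degree of freedom, folded from a flat sheet (Theorem~\ref{th:main}). This includes the graph of every continuous function on a square, for which a perturbed Miura-ori suffices (Theorem~\ref{th:miura}). Second, these nets are proved to be free of self-intersections during the entire motion. Third, any two height fields are joined, up to an arbitrarily small error, by such a motion of a single net (Theorem~\ref{th:morph}).

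The class of nets itself is well known. It consists of the rigidly and flat-foldable quadrilateral meshes of Tachi~\cite{Tachi2009}, characterized in~\cite{Feng}, and of their hybrids with discrete Voss nets~\cite{Tachi2010}. The quaternion identities that we use at a vertex are forms of the Lax representation of discrete pseudospherical and Voss nets~\cite{BobenkoPinkall,SBH} and of the refactorization of quaternion polynomials~\cite{HSS}. Our unperturbed pattern is the generalized Miura-ori used for cylinders in~\cite{Dudte}, and the rapid oscillations in Lemma~\ref{lem:profiles} follow the idea of convex integration~\cite{Gromov}. The new ingredient is the steering of this pattern by pleats, in a way that cannot create self-intersections.

Section~\ref{sec:notation} describes the idea and introduces the notation. Section~\ref{sec:results} states the results, Section~\ref{sec:proofs} proves those on one shape, and Section~\ref{sec:several} those on several shapes. Sections~\ref{sec:discussion} and~\ref{sec:concl} discuss what remains open.

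\section{Notation}
\label{sec:notation}

We begin with an informal account of the construction.

Take a Miura-like pattern with straight rows and zigzag columns. When it is folded, each row becomes a planar polygon, its \emph{profile}. The slopes of the columns determine the directions of the edges of the profile, and the positions of the columns determine their lengths. If the pattern is periodic, the profiles repeat and the folded sheet follows a cylinder.

For the first task, we insert a \emph{pleat}: two parallel creases that fold slightly faster than the other rows. Behind the pleat, all directions are as before, but each column has been shifted. These shifts are linearly independent functions of the speed of the pleat (Lemma~\ref{lem:drift}). Hence a long sequence of pleats can move the columns along any path, and so change the profile. When the sheet is almost folded flat, any fixed number of pleats has negligible thickness. The distance between successive profiles is supplied by unperturbed rows.

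For the second task, we use only pleats that are very close to unperturbed rows. Each then stays in its own slab of space and is embedded there, uniformly over the whole motion (Lemma~\ref{lem:block}). For the third task, we draw two such patterns on one sheet and couple them, so that one unfolds while the other folds.

The precise definitions are as follows. An \emph{$m\times n$ net}, $m,n\ge2$, is a family of points $V_{ij}\in\R^3$, $0\le i\le m$, $0\le j\le n$, such that each \emph{face} $F_{ij}=V_{ij}V_{i+1,j}V_{i+1,j+1}V_{i,j+1}$ is a convex planar quadrilateral. The points with fixed $i$ form a \emph{column}, and those with fixed $j$ form a \emph{row}. The faces between two consecutive rows form a \emph{strip}. An edge of two faces is a \emph{crease}, and the oriented angle between their normals is its \emph{fold angle}. The \emph{flat angles} are the angles of the faces at the inner vertices.

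A \emph{flexion} is a continuous family of pairwise non-congruent nets, its \emph{positions}, whose corresponding faces are congruent. A position has \emph{one degree of freedom} if, among the nearby nets with congruent faces, any single fold angle determines the net up to a rigid motion.

Let $e_1,e_2,e_3$ be the standard basis, and put
\[
\Sigma\coloneqq\operatorname{span}(e_1,e_2),\qquad \Pi\coloneqq\operatorname{span}(e_1,e_3).
\]
We use coordinates $(\xi,\eta)$ in $\Sigma$ and write $[a,b]$ for the determinant of $a,b\in\Sigma$. Dividing each face by a diagonal turns a net into a map from a fixed triangulated square to $\R^3$ that is linear on each triangle. The net is \emph{embedded} if this map is injective. It is a \emph{graph} if the map remains injective after the orthogonal projection to $\Sigma$.

\begin{remark}\label{rem:open}
A simplexwise linear map of a finite complex to $\R^d$ is injective if and only if any two simplices without common vertices have disjoint images. Indeed, if two distinct points have the same image, subtract the common part of their barycentric coordinates and renormalize. Hence injectivity is an open condition on the images of the vertices.
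\end{remark}

\begin{definition}\label{def:close}
A net is \emph{$\epsilon$-close} to a continuous map $f\colon[0,1]^2\to\R^3$ if there are partitions $0=u_0<\dots<u_m=1$ and $0=v_0<\dots<v_n=1$ such that every point of $F_{ij}$ is at distance less than $\epsilon$ from every point of $f([u_i,u_{i+1}]\times[v_j,v_{j+1}])$, for all $i,j$.
\end{definition}

Such a net has a parametrization over the square that differs from $f$ by less than $\epsilon$. This is stronger than closeness in the Hausdorff distance, which would allow slits.

\begin{definition}\label{def:sliced}
A \emph{sliced disc} is a map $f(u,v)=\gamma(u,v)+ve_2$, where $\gamma\colon[0,1]^2\to\Pi$ is smooth and each $\gamma(\cdot,v)$ is an embedding. A \emph{height field} is a map $f(u,v)=(u,v,\psi(u,v))$, where $\psi\colon[0,1]^2\to\R$ is continuous.
\end{definition}

Every height field is a uniform limit of sliced discs. Sliced discs may also have overhangs, roll up into scrolls, or form tubes with a slit.

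We identify $\R^3$ with the imaginary quaternions and let a quaternion $q\neq0$ act by the rotation $x\mapsto qxq^{-1}$. Thus $1+a$, for $a\in\R^3$, acts as the rotation about $a$ by $2\arctan|a|$.

\begin{definition}\label{def:pattern}
A \emph{foldable pattern} is an embedded net in $\Sigma$ together with a nonzero \emph{folding vector} $k_e$ parallel to each crease $e$, such that at every inner vertex
\begin{equation}\label{eq:vertex}
(1+\lambda a)(1+\lambda b')=(1+\lambda b)(1+\lambda a')\qquad\text{for all }\lambda\in\R.
\end{equation}
Here $a$, $a'$, $b$, $b'$ are the folding vectors below, above, to the left of, and to the right of the vertex, respectively.
\end{definition}

Let $R_e(\lambda)$ be the rotation about the line of $e$ with linear part $1+\lambda k_e$. Choose a rigid motion $g_{F_{00}}(\lambda)$ that depends continuously on $\lambda$. Put $g_{F'}=g_F\circ R_e$ whenever $F'$ is the right or upper neighbour of $F$ across $e$. By~\eqref{eq:vertex}, this is consistent around each vertex, and hence everywhere. The faces $g_F(\lambda)(F)$ form a net $\Net(\lambda)$, whose fold angles $\theta_e$ satisfy
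\begin{equation}\label{eq:angles}
\tan\frac{|\theta_e(\lambda)|}{2}=\lambda|k_e|,\qquad \lambda\in[0,\infty).
\end{equation}
We call this flexion the \emph{folding} of the pattern. It starts at the flat sheet and tends to a flat-folded state as $\lambda\to\infty$.

\section{Main results}
\label{sec:results}

Theorems~\ref{th:main} and~\ref{th:miura} are proved in Section~\ref{sec:proofs}. Theorem~\ref{th:morph} and Proposition~\ref{prop:many} are proved in Section~\ref{sec:several}.

\begin{theorem}\label{th:main}
Let $f$ be a sliced disc or a uniform limit of sliced discs, and let $\epsilon>0$. Then there are a foldable pattern, its folding $\Net(\lambda)$, and a number $\lambda^*>0$ such that:
\begin{itemize}
\item[(i)] $\Net(\lambda)$ is embedded for every $\lambda\in[0,\infty)$;
\item[(ii)] $\Net(\lambda)$ has one degree of freedom for every $\lambda>0$;
\item[(iii)] $\Net(\lambda^*)$ is $\epsilon$-close to $f$.
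\end{itemize}
\end{theorem}

\begin{theorem}\label{th:miura}
If $f$ is a height field, then the pattern in Theorem~\ref{th:main} can be chosen so that every $\Net(\lambda)$ is a graph and every flat angle differs from $\pi/2$ by less than $\epsilon$.
\end{theorem}

\begin{theorem}\label{th:morph}
Let $f_1$, $f_2$ be height fields and $\epsilon>0$. Then there is a flexion of an $m\times n$ net whose first position is $\epsilon$-close to $f_1$ and whose last position is $\epsilon$-close to $f_2$. Every position is a graph and has one degree of freedom, and every fold angle is strictly monotone.
\end{theorem}

\begin{proposition}\label{prop:many}
Let $f_1,\dots,f_J$ be height fields and $\epsilon>0$. Then there is one net in $\Sigma$ that has, for each $l=1,\dots,J$, a flexion through graphs ending at a position $\epsilon$-close to $f_l$.
\end{proposition}

In the three theorems, every crease moves. In Proposition~\ref{prop:many}, the motion branches at the flat position, and each branch leaves some creases flat.

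\section{Proofs}
\label{sec:proofs}

Both theorems on one shape are deduced from Proposition~\ref{prop:follow}, which makes a folded sheet follow a path of profiles. That proposition relies on Lemmas~\ref{lem:vertex} and~\ref{lem:walk}--\ref{lem:block}. Theorem~\ref{th:miura} needs in addition only Lemma~\ref{lem:dof}. Theorem~\ref{th:main} also needs Lemmas~\ref{lem:spiral} and~\ref{lem:profiles}, which supply the profiles for a general sliced disc.

\begin{lemma}\label{lem:vertex}
Let $a,b\in\Sigma$ and $d\coloneqq b-a\ne0$. Vectors $a',b'\in\Sigma$ satisfy~\eqref{eq:vertex} if and only if they are the mirror images of $a,b$ in the line $\R d$. In this case, \eqref{eq:vertex} also holds with $(a',-b,a,-b')$ in place of $(a,b,a',b')$, and
\begin{equation}\label{eq:dets}
[b,a']=\frac{|a|^2-|b|^2}{|d|^2}[b,a],\quad
[a',a]=-2\,\frac{|a|^2-a\cdot b}{|d|^2}[b,a],\quad
[b',a']=-[b,a].
\end{equation}
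\end{lemma}

\begin{proof}
Equation~\eqref{eq:vertex} says that $b'-a'=d$ and $ab'=ba'$. Given the first equality, the second reads $db'=bd$. Thus~\eqref{eq:vertex} is equivalent to $b'=d^{-1}bd$ and $a'=d^{-1}ad$, and conjugation by $d$ acts on $\Sigma$ as the stated reflection.

Next, multiply~\eqref{eq:vertex} by $1-\lambda b$ on the left and by $1-\lambda b'$ on the right. Since $|b|=|b'|$, we get $(1-\lambda b)(1+\lambda a)=(1+\lambda a')(1-\lambda b')$, which is the second assertion.

Finally, the first two formulas in~\eqref{eq:dets} follow from $a'=2(a\cdot d)d/|d|^2-a$. The third holds because a reflection reverses determinants.
\end{proof}

\begin{lemma}\label{lem:dof}
A position of a flexion in which no two adjacent faces are coplanar has one degree of freedom.
\end{lemma}

\begin{proof}
At an inner vertex, the four faces close up when a product of four rotations about the creases is the identity. The derivatives of this product with respect to the four fold angles are, up to sign, the directions of the creases. Any three of these are linearly independent, because they span two adjacent faces. By the implicit function theorem, any one of the four angles locally determines the other three. Any two creases are connected through inner vertices, so one fold angle determines all of them, and hence the net.
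\end{proof}

The next lemma will be used twice, for the positions of the columns and for their slopes.

\begin{lemma}\label{lem:walk}
Let $G$ be a smooth curve in a Banach space, defined near $0$, such that $G(0)=0$ and the derivatives $G^{(k)}(0)$, $k\geq1$, span a dense subspace. Let $x(y)$, $y\in[0,1]$, be a continuous path in this space, and let $\rho>0$. Then there are a partition $0=y_0<\dots<y_{p+1}=1$ of mesh less than $\rho$ and points $x^0=x(0),x^1,\dots,x^p$ such that
\[
x^q-x^{q-1}=\pm G(\tau_q)\ \text{ with }\ 0<\tau_q<\rho,
\qquad
\|x^q-x(y)\|<\rho\ \text{ for }\ y\in[y_q,y_{q+1}].
\]
\end{lemma}

\begin{proof}
First, approximate $x$ within $\rho/2$ by a polygonal path that starts at $x(0)$ and whose edges are nonzero multiples of the vectors $G^{(k)}(0)$. To do so, inscribe a fine polygon, move its vertices into the translate by $x(0)$ of the span of these vectors, and replace each edge by a fine staircase.

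Now consider an edge $\alpha G^{(k)}(0)$. As $\tau\to0^+$,
\[
\Delta\coloneqq\sum_{l=1}^k(-1)^{k-l}\binom kl G(l\tau)=\tau^kG^{(k)}(0)+O(\tau^{k+1}).
\]
The vector $\Delta$ is a sum of fewer than $2^k$ steps $\pm G(l\tau)$, each of norm $O(\tau)$. Repeat $\operatorname{sgn}(\alpha)\Delta$ exactly $\lfloor|\alpha|/\tau^k\rfloor$ times, and distribute the steps evenly over the parameter interval of the edge. The resulting walk follows the edge with an error $O(\tau)$. There are finitely many edges, so for small $\tau$ the concatenation of these walks has the required properties.
\end{proof}

We now construct the patterns. Fix nonzero numbers $t=(t_1,\dots,t_m)$, the slopes of the columns. For $\sigma=\pm1$ and $c$ near $1$, put
\[
a_i^\sigma\coloneqq(-1)^{i-1}(\sigma e_1+t_ie_2),\qquad b_0^\sigma(c)\coloneqq\sigma ce_1 .
\]
For $i=1,\dots,m$ in turn, let $\hat a_i^\sigma(c)$ and $b_i^\sigma(c)$ be the mirror images of $a_i^\sigma$ and $b_{i-1}^\sigma(c)$ in the line spanned by their difference. For $c=1$, this line is $\R e_2$, so that
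\begin{equation}\label{eq:plain}
b_i^\sigma(1)=\sigma(-1)^ie_1,\qquad \hat a_i^\sigma(1)=a_i^{-\sigma}.
\end{equation}
The vectors for $\sigma=-1$ are the mirror images in $\R e_2$ of those for $\sigma=1$. We omit the superscript when $\sigma=1$.

A \emph{state} is a vector $x\in\R^m$ with $0\eqqcolon x_0<x_1<\dots<x_m$. For a small $\delta>0$, the \emph{cell} $C^\sigma(x,c)$ is the following net with three strips. Row $0$ consists of the points $(x_i,0)$, row $3$ lies on the line $\eta=3\delta$, and column $0$ consists of the points $(0,j\delta)$. All remaining edges are parallel to the vectors in Table~\ref{tab:cell}, which also serve as folding vectors. These data determine the vertices from left to right.

\begin{table}[htbp]
\centering
\caption{Folding vectors of the cell $C^\sigma(x,c)$. The middle strip is the pleat.}
\label{tab:cell}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
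 & $j=1$ & $j=2$ & $j=3$\\
\hline
$V_{i,j-1}V_{ij}$, \ $1\le i\le m$ & $a_i^\sigma$ & $\hat a_i^\sigma(c)$ & $a_i^\sigma$\\
$V_{ij}V_{i+1,j}$, \ $0\le i<m$ & $b_i^\sigma(c)$ & $-b_i^\sigma(c)$ & $b_i^\sigma(1)$
\end{tabular}
\end{table}

For $c=1$, the rows lie on the lines $\eta=j\delta$, and column $i\geq1$ moves sideways by $\sigma\delta/t_i$, $-\sigma\delta/t_i$, $\sigma\delta/t_i$ in the three strips. If $x$ ranges over a compact set of states and $\delta$ is small, the faces are convex trapezoids. By continuity, the cell is an embedded net for all $c$ close enough to $1$.

\begin{lemma}\label{lem:drift}
Column $i$ of $C^\sigma(x,c)$, $1\le i\le m$, ends at the abscissa $x_i+\sigma\delta\bigl(1/t_i+D_i(c)\bigr)$, where
\begin{equation}\label{eq:drift}
D_i(c)\coloneqq\frac2{t_i}\left(1+(-1)^ih_{i-1}\frac{|a_i|^2-a_i\cdot b_{i-1}(c)}{|a_i|^2-c^2}\right),
\end{equation}
with $h_0\coloneqq c$ and $h_i\coloneqq-h_{i-1}|b_{i-1}(c)-a_i|^2/(|a_i|^2-c^2)$. The vector $D=(D_1,\dots,D_m)$ satisfies $D(1)=0$. For a dense set of slopes $t$, the derivatives of $D$ at $c=1$ span $\R^m$.
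\end{lemma}

We call slopes $t$ with the last property \emph{generic}.

\begin{proof}
First, let $w_i\coloneqq V_{i2}-V_{i1}$ be the edge of column $i$ in the pleat, and put $H_i\coloneqq[b_i^\sigma(c),w_i]$. Then $H_0=\sigma c\delta$. Since rows $1$ and $2$ have parallel edges, $[b_{i-1}^\sigma(c),w_i]=H_{i-1}$, and hence
\[
w_i=\frac{H_{i-1}}{[b_{i-1}^\sigma(c),\hat a_i^\sigma(c)]}\,\hat a_i^\sigma(c).
\]
Since $|b_{i-1}^\sigma(c)|=c$, formulas~\eqref{eq:dets} give $H_i=\sigma\delta h_i$ and
\[
[w_i,a_i^\sigma]=-2\sigma\delta h_{i-1}\frac{|a_i|^2-a_i\cdot b_{i-1}(c)}{|a_i|^2-c^2}.
\]
The line of column $i$ above the pleat is its line below the pleat translated by $w_i$. This translation moves the line horizontally by $[w_i,a_i^\sigma]/((-1)^{i-1}t_i)$. Without the pleat, the column would move by $3\sigma\delta/t_i$. Adding the two amounts gives~\eqref{eq:drift}. For $c=1$, we have $h_{i-1}=(-1)^{i-1}$ and $a_i\cdot b_{i-1}=1$, so $D_i(1)=0$.

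Second, the recursions define $b_i$, $h_i$, and $D_i$ as rational functions of $c$, with $|b_i(c)|=|c|$. We choose $t_1,t_2,\dots$ in turn. Suppose that $t_1,\dots,t_{i-1}$ have been chosen. As $c\to\infty$, we have $b_{i-1}(c)/c\to e_1$, because the direction of each mirror line tends to that of the vector $b_{j}(c)$ being reflected. So the first coordinate of $b_{i-1}(c)$ is a nonconstant rational function, whereas that of $a_i$ is $\pm1$. Hence, for all but finitely many $t_i$, the number $c_i\coloneqq|a_i|=\sqrt{1+t_i^2}$ satisfies
\[
c_i\notin\{c_1,\dots,c_{i-1}\},\qquad b_{i-1}(c_i)\ne a_i .
\]
The slopes obtained in this way form a dense set.

For such slopes, $b_{j-1}(c_i)\neq a_j$ for $j<i$, because the lengths differ. Therefore $D_1,\dots,D_{i-1}$ are finite at $c_i$, and $h_{i-1}(c_i)$ is finite and nonzero. Moreover, $|a_i|^2-a_i\cdot b_{i-1}(c_i)>0$, because the two vectors are distinct and have the same length. Thus $D_i$ has a pole at $c_i$ and the preceding functions do not. It follows that $D_1,\dots,D_m$ are linearly independent.

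A linear form that vanishes on all derivatives of $D$ at $1$ vanishes on $D$ identically, by analyticity and $D(1)=0$. Such a form is therefore zero.
\end{proof}

A \emph{block} with \emph{bottom state} $x$ and parameters $(c,c')$ consists of the cell $C^+(x,c)$ and a cell $C^-(\cdot,c')$ placed on top of it so that the columns continue. By Lemma~\ref{lem:drift}, its \emph{top state} is
\begin{equation}\label{eq:step}
x+\delta\bigl(D(c)-D(c')\bigr).
\end{equation}
The block is \emph{plain} if $c=c'=1$. A \emph{stack} is a sequence of blocks placed on top of each other, with the top state of each equal to the bottom state of the next.

A stack is a foldable pattern. Indeed, \eqref{eq:vertex} holds on row $1$ of each cell by the first assertion of Lemma~\ref{lem:vertex}, on row $2$ by the second, and on row $3$ by~\eqref{eq:plain}.

To describe its folding, fix a continuous function $\omega_0$ on $[0,1]$ with $\omega_0(0)=0$, and put
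\begin{equation}\label{eq:omega}
\omega_i(s)\coloneqq\omega_0(s)+2\sum_{k=1}^i(-1)^k\arctan(st_k),\qquad
T_i(s)\coloneqq\cos\omega_i(s)\,e_1+\sin\omega_i(s)\,e_3 .
\end{equation}
The \emph{profile} $P(x,s)$ is the polygon in $\Pi$ with the vertices
\[
P_i(x,s)\coloneqq\sum_{k<i}(x_{k+1}-x_k)T_k(s),\qquad 0\le i\le m.
\]
We say that the profiles are \emph{monotone} if $|\omega_i(s)|<\pi/2$ for all $i<m$ and $s\in[0,1]$. Throughout, we write
\[
\beta\coloneqq\arctan\lambda,\qquad r\coloneqq\cos\beta,\qquad s\coloneqq\sin\beta .
\]

\begin{lemma}\label{lem:block}
Let $\X$ be a compact set of states such that $P(x,s)$ is simple for all $x\in\X$ and $s\in[0,1]$. For every sufficiently small $\delta$, there is an open interval $I\ni1$ with the following property. Every stack whose blocks have bottom states in $\X$ and parameters in $I$ has a folding, with $V_{00}=0$, such that:
\begin{itemize}
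\item[(a)] every position is embedded, and is a graph if the profiles are monotone;
\item[(b)] the bottom row of a block with bottom state $x$ is a translate of $P(x,s)$;
\item[(c)] the vector from the lower left to the upper left corner of a block depends only on $c$, $c'$, $\lambda$ and tends to $0$ as $\lambda\to\infty$; for a plain block, it equals $6\delta re_2$.
\end{itemize}
\end{lemma}

\begin{proof}
First, we find the rotations of the faces. Put
\[
\Phi_i^\sigma\coloneqq\exp\bigl(-\tfrac12\omega_i(s)e_2\bigr)\exp\bigl(-\tfrac12\sigma(-1)^i\beta e_1\bigr).
\]
This rotation sends $e_1$ to $T_i(s)$, and it sends $e_2$ to $re_2$ plus a vector of $\Pi$. Let $q\coloneqq\exp(\frac12\sigma(-1)^{i-1}\beta e_1)$, so that $qe_2q=e_2$. By~\eqref{eq:omega}, we have, up to positive factors,
\begin{align*}
(\Phi_{i-1}^\sigma)^{-1}\Phi_i^\sigma
&=q\bigl(1+(-1)^{i-1}st_ie_2\bigr)q=q^2+(-1)^{i-1}st_ie_2=r(1+\lambda a_i^\sigma),\\
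(\Phi_i^\sigma)^{-1}\Phi_i^{-\sigma}&=\exp\bigl(\sigma(-1)^i\beta e_1\bigr)=r\bigl(1+\lambda b_i^\sigma(1)\bigr).
\end{align*}
Also, $(1+\lambda b)(1-\lambda b)$ is a positive number for every vector $b$. Choose $g_{F_{00}}=\Phi_0^+$. Then, in every cell $C^\sigma(\cdot,c)$, the linear part of the motion of the $i$-th face is $\Phi_i^\sigma$ in the first and third strips and $\Phi_i^\sigma(1+\lambda b_i^\sigma(c))$ in the pleat. This proves~(b).

Column $0$ of a block consists of six edges of length $\delta$, and the creases between them are perpendicular to it. As $\lambda\to\infty$, these edges are folded back and forth onto each other, so their sum tends to $0$. In a plain block, three of them are rotated by $\Phi_0^+$ and three by $\Phi_0^-$, and their sum is $6\delta re_2$. This proves~(c).

Second, we pass to a compact range of parameters. Translate the lower left corner of a folded block to the origin, and divide the $e_2$-coordinate by $r$. We claim that the vertices of this \emph{rescaled block} extend continuously to all $(x,c,c',\beta)$ with $\beta\in[0,\pi/2]$. It suffices to check this for the edges. For $w\in\Sigma$, the $e_2$-coordinate of the image of $w$ under $\Phi_i^\sigma$ is $r(w\cdot e_2)$, which settles the edges outside the pleats. The rotation $1+\lambda b$ with $|b|=c$ has an angle $\theta$ given by
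\[
\cos\theta=\frac{r^2-c^2s^2}{r^2+c^2s^2},\qquad \sin\theta=\frac{2crs}{r^2+c^2s^2}.
\]
If $b\in\Sigma$, it therefore sends $w\in\Sigma$ to $w'+rw''e_3$, where $w'\in\Sigma$ and $w''\in\R$ are continuous up to $\beta=\pi/2$. This settles the edges in the pleats and proves the claim.

Third, consider a plain rescaled block, for any $\beta\in[0,\pi/2]$. All its faces have the rotations $\Phi_i^\pm$. So the horizontal segment of the pattern at height $\eta$ is mapped to the plane $\Pi+\eta e_2$, and its image is a translate of $P(x',s)$ for a state $x'=x+O(\delta)$. By Remark~\ref{rem:open} and compactness, these profiles are simple if $\delta$ is small. Hence the plain rescaled block is embedded. If the profiles are monotone, its projection to $\Sigma$ is injective as well.

Finally, the set $\X\times[0,\pi/2]$ is compact. By Remark~\ref{rem:open}, the same injectivity holds for all $c,c'$ in an interval $I\ni1$ that does not depend on $x$ or $\beta$. The bottom and top rows of every block have the edge directions $T_i$, so they lie in planes parallel to $\Pi$. In a plain rescaled block, row $j$ has the $e_2$-coordinate $j\delta$. After shrinking $I$, the five intermediate rows of every block therefore lie strictly between the bottom and top planes, in the same order of these planes. Thus different blocks of a stack meet only along common rows, even after the projection to $\Sigma$. This proves~(a).
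\end{proof}

\begin{proposition}\label{prop:follow}
Let $t$ be generic, and let $x(v)$, $v\in[0,1]$, be a continuous path of states such that $P(x(v),s)$ is simple for all $v,s\in[0,1]$. Let $\rho>0$. For every sufficiently small $\delta$, and then every sufficiently large $N$, there is a stack of $N$ blocks with the following properties, where $n\coloneqq6N$ and $\lambda^*$ is defined by $r=1/(n\delta)$:
\begin{itemize}
\item[(a)] every position of its folding is embedded, and is a graph if the profiles are monotone;
\item[(b)] $\bigl|V_{ij}(\lambda^*)-P_i(x(j/n),1)-(j/n)e_2\bigr|<\rho$ for all $i,j$;
\item[(c)] in the pattern, $V_{ij}$ has abscissa within $\rho$ of $x_i(j/n)$ and ordinate within $\rho\delta$ of $j\delta$, and the direction of each edge is within $\rho$ of its direction in a plain block.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\rho'>0$ so small that the closed $\rho'$-neighbourhood $\X$ of the path consists of states whose profiles are simple for all $s$. Take $\delta$ and $I$ as in Lemma~\ref{lem:block}. Apply Lemma~\ref{lem:walk} to the path and to $G(\tau)\coloneqq\delta D(1+\tau)$, with a tolerance that is less than $\rho'$ and ensures $1+\tau_q\in I$. This gives $y_q$, $x^q$, and $\tau_q$, whose number $p$ does not depend on $N$.

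For large $N$, the integers $\lfloor Ny_q\rfloor$, $q=1,\dots,p$, are distinct. Number the blocks from $0$ to $N-1$, and start with the state $x^0$. Give the block $\lfloor Ny_q\rfloor$ the parameters $(1+\tau_q,1)$ or $(1,1+\tau_q)$, so that by~\eqref{eq:step} it changes $x^{q-1}$ into $x^q$. Let all other blocks be plain. Then the bottom state of block $k$ is some $x^q$ with $k/N\in[y_q,y_{q+1}]$. It is therefore within $\rho'$ of $x(k/N)$ and lies in $\X$. Lemma~\ref{lem:block} gives~(a).

Now let $N\to\infty$, so that $\lambda^*\to\infty$ and $s\to1$. By Lemma~\ref{lem:block}(c), each plain block moves the left corner by $e_2/N$, and each of the $p$ other blocks moves it by $o(1)$. So at $\lambda^*$ the lower left corner of block $k$ is $(k/N)e_2+o(1)$, uniformly in $k$. By Lemma~\ref{lem:block}(b), its bottom row has the vertices
\[
P_i(x(k/N),1)+(k/N)e_2+O(\rho')+o(1).
\]
Every other vertex of the block is joined to the bottom row by a part of its column of length $O(\delta)$. The constants in both $O$-terms depend only on $t$. Choosing $\rho'$, $\delta$, and $I$ small enough and then $N$ large, we get~(b) and~(c).
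\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:miura}]
We may assume that $\psi$ is Lipschitz. Extend it to $u\in[-1,0]$ by $\psi(u,v)\coloneqq(1+u)\psi(0,v)$, and let $L$ be a Lipschitz constant of the extension. Take a number $t_*>L$ and a multiple $m$ of $4$. Put
\[
u_i\coloneqq-1+\frac{2i}m,\qquad \ell\coloneqq\frac{2\sqrt{1+t_*^2}}m ,
\]
and define a path of states by
\begin{equation}\label{eq:zigzag}
x_i(v)\coloneqq
\begin{cases}
i\ell,& i\text{ even},\\[2pt]
i\ell+\dfrac{\ell}{t_*}\cdot\dfrac{\psi(u_{i+1},v)-\psi(u_{i-1},v)}{u_{i+1}-u_{i-1}},& i\text{ odd}.
\end{cases}
\end{equation}
These are states, because $|x_i(v)-i\ell|\le\ell L/t_*<\ell$.

If all $t_i$ equal $t_*$ and $\omega_0(s)=\arctan(st_*)$, then $\omega_i(s)=(-1)^i\arctan(st_*)$. So the profiles are monotone, and hence simple. Adding their edges in pairs gives
\[
P_i(x(v),1)=(u_i+1)e_1+\psi(u_i,v)e_3\qquad\text{for even }i.
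\]
The odd vertices lie within $2\ell$ of the even ones.

Choose $t_*$ so large that $\arctan t_*>\pi/2-\epsilon/2$, and then $m$ so large that $\ell$ is small. By Lemma~\ref{lem:drift}, an arbitrarily small change makes $t$ generic. This keeps the profiles monotone and changes them arbitrarily little. Apply Proposition~\ref{prop:follow} with a small $\rho$, discard the columns with $i<m/2$, and translate by $-e_1$.

All positions of the remaining net are graphs. By Proposition~\ref{prop:follow}(b) and the uniform continuity of $\psi$, its position at $\lambda^*$ is $\epsilon$-close to $f$, with uniform partitions in Definition~\ref{def:close}. The flat angles of a plain block are $\arctan t_i$ and $\pi-\arctan t_i$, so Proposition~\ref{prop:follow}(c) gives the assertion on flat angles. For $\lambda>0$, no two adjacent faces are coplanar by~\eqref{eq:angles}, and Lemma~\ref{lem:dof} gives one degree of freedom.
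\end{proof}

For a general sliced disc, the slices may turn by large angles as $v$ changes, whereas the edge directions of the profiles cannot depend on $v$. We therefore let the profile run through all directions that will ever be needed, and wind those not currently in use into tiny double spirals. Below, $U$ is the $2$-periodic function with $U(\xi)=|\xi|$ on $[-1,1]$.

\begin{lemma}\label{lem:spiral}
Let $\alpha\colon[0,1]\to\R$ have the Lipschitz constant $L$, let $K>2L$, and let $v\in[0,1]$. Then a curve $z\colon\R\to\mathbb C$ with
\[
z'(\xi)=\exp\bigl(-K|U(\xi)-v|+\ii\alpha(U(\xi))\bigr)
\]
is injective.
\end{lemma}

\begin{proof}
The function $z'$ is even about each integer, so the curve is centrally symmetric about $z(0)$ and about $z(1)$. On any interval $[0,\tau_0]$, the mean of $\tau$ with the weight $e^{-K\tau}$ is less than $1/K$. Since $\cos(\alpha(\xi_2-\tau)-\alpha(\xi_2))\ge1-L\tau$, it follows that
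\begin{equation}\label{eq:spiral}
\operatorname{Re}\bigl((z(\xi_2)-z(\xi_1))e^{-\ii\alpha(\xi_2)}\bigr)>\frac12\int_{\xi_1}^{\xi_2}|z'|
\qquad\text{for }0\le\xi_1<\xi_2\le v .
\end{equation}
For $\xi_1=0$, this shows that $|z(\xi)-z(0)|$ increases strictly on $[0,v]$. By the central symmetry, the arc $z([-v,v])$ is simple.

Next, put $h(\xi)\coloneqq\operatorname{Re}\bigl((z(\xi)-z(0))e^{-\ii\alpha(v)}\bigr)$, an odd function. By~\eqref{eq:spiral} with $\xi_2=v$,
\[
0<h(v)-h(\xi)\le\int_0^v|z'|<2h(v)\qquad\text{for }0\le\xi<v .
\]
Thus $h(-v)<h(\xi)<h(v)$ for $|\xi|<v$.

The same argument, with the roles of $0$ and $1$ exchanged, shows that the arc $z([v,2-v])$ is simple and that $h(v)<h(\xi)<h(2-v)$ in its interior. By periodicity, the curve is a chain of simple arcs lying in consecutive parallel strips.
\end{proof}

\begin{lemma}\label{lem:profiles}
Let $\gamma$ be as in Definition~\ref{def:sliced}, with $\gamma(0,v)=0$ for all $v$, and let $\rho>0$. Then there are a partition $0=u_0<\dots<u_m=1$ of mesh less than $\rho$, generic slopes $t$, a function $\omega_0$, and a continuous path of states $x(v)$ such that $P(x(v),s)$ is simple and
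\[
|P_i(x(v),1)-\gamma(u_i,v)|<\rho
\]
for all $i$ and all $v,s\in[0,1]$.
\end{lemma}

\begin{proof}
Identify $\Pi$ with $\mathbb C$, so that $e_1=1$ and $e_3=\ii$. We use the following standard fact. A family of $C^1$ embeddings $\Gamma$ of $[0,1]$ that is compact in the $C^1$ topology satisfies $|\Gamma(u)-\Gamma(u')|\ge\zeta|u-u'|$ with a uniform $\zeta>0$. Such a bound persists, with $\zeta/2$, if the derivative is changed by at most $\zeta/2$.

First, we straighten the arcs. Let $A(u,v)$ be the length of $\gamma([0,u],v)$. Let $\varphi(A,v)$ be the tangent angle of $\gamma(\cdot,v)$ at the arc length $A$, chosen smoothly. Put
\[
\vartheta(u,v,s)\coloneqq\varphi(sA(u,v),v)-(1-s)\varphi(0,v),\qquad
\gamma_s(u,v)\coloneqq\int_0^u|\partial_u\gamma|\,e^{\ii\vartheta}\,du .
\]
For $s>0$, the arc $\gamma_s(\cdot,v)$ is a scaled and rotated initial part of $\gamma(\cdot,v)$. For $s=0$, we have $\vartheta=0$ and the arc is a segment. So all these arcs are embedded, and $\gamma_1=\gamma$.

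Second, we separate the variables $v$ and $s$. For a number $K$ and an integer $M$, put $Z(v)\coloneqq\int_0^1e^{-K|y-v|}dy$ and
\begin{gather*}
\Omega(u,s)\coloneqq\vartheta(u,U(Mu),s),\qquad
W(u,v)\coloneqq|\partial_u\gamma(u,v)|\,\frac{e^{-K|U(Mu)-v|}}{Z(v)},\\
\Gamma(u,v,s)\coloneqq\int_0^uWe^{\ii\Omega}\,du .
\end{gather*}
The direction $\Omega$ does not depend on $v$, and the speed $W$ does not depend on $s$. For fixed $K$, averaging over the intervals of length $1/M$ gives $\Gamma=\overline\Gamma+O(1/M)$ uniformly, where $\overline\Gamma(0,v,s)=0$ and
\[
\partial_u\overline\Gamma=\frac{|\partial_u\gamma(u,v)|}{Z(v)}\int_0^1e^{-K|y-v|}e^{\ii\vartheta(u,y,s)}\,dy .
\]
As $K\to\infty$, this derivative tends uniformly to $\partial_u\gamma_s$. Fix $K>2\max|\partial_v\vartheta|$ so large that $\overline\Gamma$ is within $\rho/3$ of $\gamma_s$ and satisfies a uniform bound $|\overline\Gamma(u)-\overline\Gamma(u')|\ge\zeta|u-u'|$.

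We claim that, for large $M$, all arcs $\Gamma(\cdot,v,s)$ are injective. Otherwise, for arbitrarily large $M$, there are $v_M$, $s_M$, and $u_M<u_M'$ at which $\Gamma$ takes equal values. The bound for $\overline\Gamma$ gives $u_M'-u_M=O(1/M)$. After passing to a subsequence, $(u_M,v_M,s_M)$ converges to some $(u,v,s)$. Also, for suitable integers $k_M$, the numbers $Mu_M-2k_M$ and $Mu_M'-2k_M$ converge to some $\xi\le\xi'$.

In the variable $Mu-2k_M$, the function $\partial_u\Gamma$ converges locally uniformly to a positive multiple of the function $z'$ of Lemma~\ref{lem:spiral}, with $\alpha=\vartheta(u,\cdot,s)$. The mean of $\partial_u\Gamma$ over $[u_M,u_M']$ is zero. Hence $z(\xi)=z(\xi')$ if $\xi<\xi'$, and $z'(\xi)=0$ if $\xi=\xi'$. Both are impossible, which proves the claim. Fix such an $M$, so large that $|\Gamma-\overline\Gamma|<\rho/3$.

Third, we discretize. Consider the space of continuous functions of $s\in[0,1]$ that vanish at $0$, and in it the curve $G(\tau)\coloneqq(s\mapsto2\arctan(\tau s))$. Its nonzero derivatives at $0$ are multiples of $s,s^3,s^5,\dots$, and these span a dense subspace by the Weierstrass theorem. Apply Lemma~\ref{lem:walk} to the path $u\mapsto\Omega(u,\cdot)$, with a small tolerance $\rho'<\rho$. We get a partition $u_0<\dots<u_m$ and functions $\omega_0,\dots,\omega_{m-1}$ with
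\[
\omega_i(s)-\omega_{i-1}(s)=\pm2\arctan(\tau_is),\qquad
|\omega_i(s)-\Omega(u,s)|<\rho'\ \text{ for }u\in[u_i,u_{i+1}].
\]
These functions have the form~\eqref{eq:omega} with $t_i=\pm\tau_i$. Choose any $t_m\neq0$, and change $t$ slightly so that it is generic and the strict inequalities still hold. Put $x_i(v)\coloneqq\int_0^{u_i}W(u,v)\,du$.

The profile $P(x(v),s)$ is the curve that starts at $0$ and has the derivative $We^{\ii\omega_i(s)}$ on $[u_i,u_{i+1}]$. This differs from $\partial_u\Gamma$ by at most $\rho'\max W$. For small $\rho'$, the profile is therefore simple and within $\rho/3$ of $\Gamma$. Setting $s=1$ gives the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It suffices to treat a sliced disc. By the isotopy extension theorem~\cite[Chapter~8, Theorem~1.3]{Hirsch}, there is a smooth family of diffeomorphisms $h_v$ of $\Pi$, equal to the identity outside one compact set, with $\gamma(u,v)=h_v(\gamma(u,0))$. Extend $\gamma(\cdot,0)$ to an embedding of $[-1,1]$ whose initial point lies outside this set. The same formula then extends $\gamma$ to a family of embeddings of $[-1,1]$ with a fixed initial point. After a translation, this point is $0$.

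Apply Lemma~\ref{lem:profiles} on $[-1,1]$, and then Proposition~\ref{prop:follow}, both with a small $\rho$. All positions are embedded, and
\[
|V_{ij}(\lambda^*)-\gamma(u_i,j/n)-(j/n)e_2|<2\rho .
\]
Discard the columns with $u_i<0$, and replace the first remaining point of the partition by $0$. The faces are convex and $f$ is uniformly continuous, so the remaining net is $\epsilon$-close to $f$ at $\lambda^*$ if $\rho$ is small and $N$ is large. This proves (i) and~(iii). Assertion~(ii) follows from~\eqref{eq:angles} and Lemma~\ref{lem:dof}.
\end{proof}

\section{Flexible \texorpdfstring{$m\times n$}{m x n} nets with several shapes}
\label{sec:several}

Section~\ref{sec:construction} combines several patterns of Theorem~\ref{th:miura} into one net. Section~\ref{sec:algorithm} lists the steps for one height field and computes a pleat.

\subsection{Construction}
\label{sec:construction}

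By~\eqref{eq:zigzag}, the columns stay close to fixed vertical lines, whatever the height field is. This leaves room to draw several patterns on the same sheet.

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Carry out the proof of Theorem~\ref{th:miura} for $f_1,\dots,f_J$ with the same $t_*$, $m$, $t$, $\delta$, and $N$, but without discarding columns. This is possible because Proposition~\ref{prop:follow} holds for all small $\delta$ and then all large $N$. The value $\lambda^*$ is the same for all patterns. Take $t_*$ large and $\rho$ small. By~\eqref{eq:zigzag} and Proposition~\ref{prop:follow}(c), we can then arrange that, in each pattern:
\begin{itemize}
\item column $i$ lies within $\ell/(4J)$ of the line $\xi=i\ell$;
\item row $j$ lies within $\delta/(4J)$ of the line $\eta=j\delta$;
\item the edges of the columns are within $\pi/8$ of vertical, and those of the rows are within $\pi/8$ of horizontal.
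\end{itemize}

Translate the $l$-th pattern by $(l-1)(\ell,\delta)/J$. Then the columns of all patterns are pairwise disjoint, and so are the rows. From each pattern, keep the columns with $m/2\le i<m$ and the rows with $0<j<n$. Each of these rows crosses each of these columns exactly once. The region that they enclose lies inside every pattern and meets none of the other rows and columns.

A row or column bends only at the vertices of its own pattern. So the region is divided into quadrilaterals, and these are convex by the bound on the directions. They form a net, which we call the \emph{overlay}.

Each face of the overlay lies in one face of the $l$-th pattern. Hence the folding of this pattern restricts to a flexion of the overlay through graphs, in which the creases of the other patterns stay flat. The face of the overlay with indices $(i',j')$ lies in a face $F_{ij}$ of the $l$-th pattern with $|i-m/2-i'/J|\le2$ and $|j-j'/J|\le2$. Therefore, for large $m$ and $N$ and small $\rho$, the position at $\lambda^*$ is, after a translation, $\epsilon$-close to $f_l$, with uniform partitions. Composing the flexion with translations that depend continuously on $\lambda$, we make it start at the overlay and end at this position.
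\end{proof}

For $J=2$, the two flexions of the overlay meet at the flat position. We now deform the overlay so that they merge into one smooth motion, just as two coordinate axes deform into a hyperbola $\mu\nu=\kappa$.

\begin{lemma}\label{lem:mixed}
Let $a,b\in\Sigma$, and let $\kappa\in\R$ be small. Put
\[
q\coloneqq(1-\kappa ab)^{-1}(1-\kappa ba),\qquad a'\coloneqq aq^{-1},\qquad b'\coloneqq bq .
\]
Then $q$ acts as a rotation about $e_3$, the vectors $a',b'$ lie in $\Sigma$, $|a'|=|a|$, $|b'|=|b|$, and
\[
(1+\mu a)(1+\nu b')=(1+\nu b)(1+\mu a')\,q\qquad\text{whenever }\mu\nu=\kappa .
\]
\end{lemma}

\begin{proof}
The quaternions $ab$ and $ba$ are conjugate and lie in $\R+\R e_3$. Hence $q$ is a unit quaternion in $\R+\R e_3$, which gives all assertions but the last. The two sides of the identity are $1+\mu a+\nu bq+\kappa abq$ and $q+\mu a+\nu bq+\kappa ba$. They are equal because $(1-\kappa ab)q=1-\kappa ba$.
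\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:morph}]
Take the overlay for $f_1$ and $f_2$. Each of its creases $e$ belongs to exactly one of the two patterns and inherits a folding vector $k_e$. We prescribe for $e$ the fold angle of the rotation $1+\mu k_e$ if it belongs to the first pattern, and that of $1+\nu k_e$ if it belongs to the second. For small $\kappa\ge0$, we shall change the faces, continuously in $\kappa$, so that they close up with these fold angles whenever $\mu\nu=\kappa$.

First, consider one inner vertex, and let the flat angle $\alpha$ of its lower left face be close to its original value. Draw the lower and left creases in $\Sigma$ with this angle, with folding vectors $a$ and $b$ of the original lengths and senses.

If both creases belong to the same pattern, take $a',b'$ from Lemma~\ref{lem:vertex} and put $q\coloneqq1$. Otherwise, take $a',b',q$ from Lemma~\ref{lem:mixed}, exchanging $\mu$ and $\nu$ if necessary. Draw the upper and right creases along $a'$ and $b'$, close to their original directions. This determines the flat angles of the upper left and lower right faces.

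The two ways of reaching the upper right face give rotations that differ by the constant rotation $q$ of $\Sigma$. Hence, with the prescribed fold angles, the upper and right creases bound a face with a constant flat angle, and the four faces close up for all $\mu\nu=\kappa$. The three flat angles so obtained depend continuously on $(\alpha,\kappa)$. For the original $\alpha$ and $\kappa=0$, they are those of the overlay, because the creases of different patterns cross without bending.

Second, treat the inner vertices $V_{ij}$ in the order of increasing $i+j$. If the other three vertices of $F_{i-1,j-1}$ are inner, their angles are already known, and we choose $\alpha$ so that the four angles sum to $2\pi$. Otherwise, we keep the original $\alpha$. In each face that has a boundary vertex, we restore the sum $2\pi$ by changing the angle at one such vertex.

Next, keep the lengths of the edges in row $0$ and column $0$. A quadrilateral is determined by its angles and its left and lower sides, so all faces are determined in turn, with matching edge lengths. They depend continuously on $\kappa$ and coincide with those of the overlay at $\kappa=0$. Hence they are convex for $0\le\kappa\le\kappa_0$, where $\kappa_0>0$ is small.

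Third, let $\mu,\nu\ge0$ and $\mu\nu\le\kappa_0$. The faces for $\kappa=\mu\nu$ close up at every inner vertex, so they assemble into a net $\Net(\mu,\nu)$. To fix its position, let $g_1$ and $g_2$ be the motions of $F_{00}$ in the two flexions of the overlay, so that $g_1(0)=g_2(0)=\mathrm{id}$. Lay the new face $F_{00}$ in $\Sigma$ along its original lower edge, and apply $g_1(\mu)\circ g_2(\nu)$.

For $\mu,\nu\in[0,\lambda^*]$, the net $\Net(\mu,\nu)$ is continuous in $(\mu,\nu)$. On the two axes, it coincides with the two flexions of the overlay, whose positions are graphs. As $\kappa\to0$, the arc $\mu\nu=\kappa$ in $[0,\lambda^*]^2$ converges to the union of the two segments on the axes. By Remark~\ref{rem:open} and compactness, all positions on this arc are graphs for a small $\kappa>0$. By continuity, its ends $(\lambda^*,\kappa/\lambda^*)$ and $(\kappa/\lambda^*,\lambda^*)$ give nets that are $\epsilon$-close to $f_1$ and $f_2$, respectively.

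Along the arc, the faces do not change. The absolute value of each fold angle lies in $(0,\pi)$ and is strictly monotone. So the arc gives a flexion, and each of its positions has one degree of freedom by Lemma~\ref{lem:dof}.
\end{proof}

\subsection{Algorithm and example}
\label{sec:algorithm}

For one height field, the construction has four steps.
\begin{enumerate}
\item Choose generic slopes close to a large number $t_*$, and compute the required positions of the columns from~\eqref{eq:zigzag}.
\item Choose $\delta$ and compute the rational functions~\eqref{eq:drift}. Express the motion of the columns through their derivatives at $c=1$.
\item Replace these derivatives by finite differences, as in Lemma~\ref{lem:walk}. Each term of a finite difference gives one non-plain block.
\item Separate these blocks by plain ones, and fold according to~\eqref{eq:angles} until $r=1/(n\delta)$.
\end{enumerate}

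For example, the first component of~\eqref{eq:drift} is
\[
D_1(c)=\frac{2(1+t_1^2)(1-c)}{t_1(1+t_1^2-c^2)} .
\]
For $t_1=1$ and $c=11/10$, we have $a_1=(1,1)$ and $b_0=(11/10,0)$, and the reflection gives $\hat a_1=(-119,79)/101$. So column $1$ moves sideways by $\delta$, $-119\delta/79$, and $\delta$ in the three strips of the cell. The total is $39\delta/79=\delta(1+D_1(c))$, since $D_1(11/10)=-40/79$.

\section{Discussion}
\label{sec:discussion}

We review the three tasks of Section~\ref{sec:intro} and state the limits of the results.

First, Theorem~\ref{th:main} solves the approximation problem of~\cite{HeGuest} for sliced discs, and in the stronger uniform sense. We do not impose the additional requirement, made there, that contact of panels stop the motion at the target. There is no conflict with the count of $O(m+n)$ parameters, because $n$ is far larger than $m$: the function of two variables is stored in the sequence of rows. The theorem does not cover every embedded disc. Our rows end up almost planar, so the method cannot follow, for instance, a disc with a long knotted finger. Whether all embedded discs can be approximated by embedded nets in which every crease moves remains open.

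Second, self-intersections are excluded for the whole motion by proof, with no numerical test. This concerns faces of zero thickness. The target is reached close to the flat-folded state, and the finite differences in Lemma~\ref{lem:walk} require very many rows. The results therefore show that there is no geometric obstruction to these shapes, but they do not give practical designs. A bound on the number of faces that is polynomial in $1/\epsilon$, for Lipschitz height fields, would be a natural next step.

Third, Theorem~\ref{th:morph} prescribes the first and last shapes, but not those in between: the net passes through a large, almost flat sheet. We do not know which motions can be followed at all times by embedded nets.

Finally, at each vertex of our nets, opposite flat angles are equal or supplementary. So the nets are of isogonal, and not of elliptic, type in the terminology of~\cite{Izmestiev}. The approximation problem restricted to the equimodular elliptic type, as posed in~\cite{NRKM}, is not settled here. Our proof needs a pleat of variable speed to cross columns of many different speeds, and we know no such family of that type.

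\section{Conclusion}
\label{sec:concl}

Exact flexibility with one degree of freedom and absence of self-intersections together place no restriction on the height fields that a quadrilateral mesh can approximate. The same holds for all sliced discs, and in both cases the mesh is folded from one flat sheet (Theorems~\ref{th:main} and~\ref{th:miura}). One such mechanism can pass between any two height fields (Theorem~\ref{th:morph}), and one sheet can fold into any finite list of them (Proposition~\ref{prop:many}). General embedded discs, bounds on the size, and nets of elliptic type remain to be treated.

\end{document}
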